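# Uniqueness and nonuniqueness beyond blowup in multidimensional aggregation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study measures in $\mathbb R^d$ transported by the field $v=-\nabla K*\rho$, where $\nabla K(x)=x|x|^{\alpha-2}$. For $d\ge2$ and $2-d<\alpha<2$, every radially symmetric probability measure generates exactly one global radially symmetric solution. No monotonicity, support or moment condition is needed. This settles the existence and uniqueness questions for radial solutions left open by Bertozzi, Garnett and Laurent. The solutions obey a comparison principle and depend continuously on the data. A Dirac mass appears at the origin at a time comparable to the reciprocal of $\int|x|^{\alpha-2}d\rho_{init}$, so it appears instantly exactly when this integral diverges. Finally, we show that uniqueness fails without symmetry. For every $\alpha<1$ there is a compactly supported measure with a continuum of solutions, each consisting of finitely many atoms at all positive times. The known threshold $\alpha\ge1$ for well-posedness with general measure data is therefore sharp.

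## 1. Introduction

We consider the aggregation equation

$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v=-\nabla K*\rho,\qquad \nabla K(x)=x|x|^{\alpha-2},\tag{1.1}$$

which arises in models of swarming, granular media and adhesion. For $\alpha<2$ smooth solutions become singular in finite time [1], and one wants to continue them as measures.

For $1\le\alpha<2$ the potential is convex. Carrillo, Di Francesco, Figalli, Laurent and Slepčev [5] proved that every probability measure with finite second moment then generates a unique global solution; see also [7]. For $\alpha<1$ the force is unbounded and convexity is lost. If $\alpha>2-d$, the problem is locally well posed in $L^q$ for $q>d/(d+\alpha-2)$ [3], and this exponent is sharp [3, 9]. The recent mean-field theory of [14] covers these kernels while the limiting solution is smooth. For the planar Newtonian kernel, global solutions are known with a defect measure and without uniqueness [15].

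The closest earlier work is that of Bertozzi, Garnett and Laurent [2]. For $2-d<\alpha<2$ they constructed a global solution from each compactly supported, radially symmetric, *decreasing* measure. They left three problems open for $\alpha<1$: uniqueness of that solution, existence for radial data that are not monotone, and the theory without symmetry.

Theorem 2.1 below solves the first two problems. Instead of Lipschitz estimates on the velocity, which can fail at a spherical shell, we use the order structure and the scaling of the equation. Comparison principles for monotone nonlocal equations are well known in other settings [6, 16]. The difficulty here is the origin, where mass is absorbed and the velocity is singular. We handle it by a dichotomy. Either $\int|x|^{\alpha-2}d\rho$ is finite and radii shrink at a bounded logarithmic rate, or a Dirac mass forms at once and swallows the innermost particles.

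The dichotomy comes from a pair of Riccati inequalities, a device familiar from blowup proofs such as [8, 13]. It also gives Theorem 3.1, which replaces the sufficient conditions for instantaneous concentration in [2, 3, 9] by a necessary and sufficient one. In particular, for bounded decreasing data a Dirac mass is present immediately after the first blowup. In [2] this was inferred from the profiles computed in [11].

One would next hope to remove the symmetry assumption. Theorem 4.1 shows that uniqueness then fails for every $\alpha<1$. Infinite cascades have been used to prove nonuniqueness for pressureless sticky particles by Bressan and Nguyen [4], and for a coarsening model by Helmers, Niethammer and Velázquez [10]. Deriving nonuniqueness from instability is also the strategy of Jia and Šverák [12]. Our example is a nested sequence of unstable equilibria, modelled on Hill's problem in celestial mechanics.

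Section 2 contains the radial theory, Section 3 treats mass concentration, and Section 4 gives the counterexample. Section 5 lists what remains open. Two lemmas on scalar flows are proved in the appendix.

### 1.1. Formulation and notation

Throughout,

$$p=2-\alpha,\qquad \nabla K(0)=0 .$$

We write $\mathcal P_R$ for the radially symmetric probability measures on $\mathbb R^d$, $B_r$ for the closed ball of radius $r$ about the origin, and $\sigma\#\mu$ for the push forward of $\mu$ by $\sigma$. Narrow convergence is convergence against bounded continuous functions. For $\mu\in\mathcal P_R$ the integral $\nabla K*\mu$ is taken over spheres first, as in [2]. It is then defined everywhere and vanishes at the origin.

### 1.2. Lagrangian solutions and weak solutions

A *Lagrangian solution* is a curve $\rho(t)=\sigma^t\#\rho_{init}$ such that, for $\rho_{init}$-almost every $x$,

$$\sigma^t(x)=x+\int_0^t v(\sigma^s(x),s)\,ds,\qquad v(\cdot,s)=-\nabla K*\rho(s).$$

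A *radial weak solution* is a narrowly continuous curve $\rho:[0,\infty)\to\mathcal P_R$ that satisfies (1.1) in the sense of distributions on $(\mathbb R^d\setminus\{0\})\times(0,\infty)$. The velocity is continuous on that set by Lemma 2.2, so the definition makes sense. Every radially symmetric Lagrangian solution is a radial weak solution. We prove uniqueness in the larger class.

## 2. General theory of radially symmetric solutions

In this section and the next, $d\ge2$ and $2-d<\alpha<2$, so that $0<p<d$.

**Theorem 2.1.** *Let $\rho_{init}\in\mathcal P_R$.*

1. *There is exactly one radial weak solution with $\rho(0)=\rho_{init}$. It is a Lagrangian solution, and its flow map is continuous on $\mathbb R^d\times[0,\infty)$.*
2. *If two such solutions satisfy $\rho(t)(B_r)\ge\tilde\rho(t)(B_r)$ for all $r\ge0$ at $t=0$, then they do so at all times.*
3. *If $\rho^k_{init}\in\mathcal P_R$ converges narrowly to $\rho_{init}$, then $\rho^k(t)$ converges narrowly to $\rho(t)$ for every $t$.*

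In particular, the solution of [2, Theorem 2.1] is the only radial solution with its initial datum.

### 2.1. The velocity in mass coordinates

We use the following result of Dong [9, Lemma 4.4], also stated in [2, §2.1].

**Lemma 2.2.** *There is a continuous, positive, nonincreasing function $\phi$ on $[0,\infty)$, with $\phi(0)=1$ and $r^p\phi(r)\to(d-p)/d$ as $r\to\infty$, such that for $\mu\in\mathcal P_R$ and $x\ne0$*

$$(\nabla K*\mu)(x)=\frac{x}{|x|^{p}}\int\phi\Big(\frac{|x'|}{|x|}\Big)\,d\mu(x').$$

Put $\psi(z)=\phi(z^{1/p})$. The function $(1+z)\psi(z)$ is continuous and positive, with positive limits at $0$ and $\infty$. Hence there are constants $c_1,c_2>0$, depending only on $d$ and $\alpha$, such that

$$\frac{c_1}{1+z}\le\psi(z)\le\frac{c_2}{1+z}.\tag{2.1}$$

Moreover $\log\psi$ is uniformly continuous as a function of $\log z$. So for each $\lambda>1$ there is $\eta>0$ such that

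$$\psi((1+\eta)z)\ge\lambda^{-1}\psi(z)\qquad\text{for all }z\ge0.\tag{2.2}$$

We describe a radial measure by the law of $y=|x|^p/p$. We represent this law as the image of Lebesgue measure under a nondecreasing function $Y:(0,1)\to[0,\infty)$, for instance its quantile function. By Lemma 2.2, characteristics satisfy $\dot y=-G[Y](y)$, where

$$G[Y](y)=\int_0^1\psi\Big(\frac{Y(m')}{y}\Big)\,dm',\qquad y>0.$$

The function $G[Y]$ is continuous, nondecreasing, and takes values in $(0,1]$. Furthermore,

$$Y\le Z\ \Longrightarrow\ G[Y]\ge G[Z],\qquad\qquad G[\lambda Y](\lambda y)=G[Y](y).\tag{2.3}$$

Call $Y(m,t)$ a *solution profile* if it is nondecreasing in $m$ and $Y(m,t)=\Sigma^t(Y(m,0))$. Here $\Sigma$ is the flow of $\dot y=-G[Y(t)](y)$, stopped at zero, which is provided by Lemma A.1. Profiles are nonincreasing and $1$-Lipschitz in $t$.

A solution profile defines a Lagrangian solution with the continuous flow map

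$$\sigma^t(x)=\big(p\,\Sigma^t(|x|^p/p)\big)^{1/p}\frac{x}{|x|},\qquad\sigma^t(0)=0.$$

Conversely, let $\rho$ be a radial weak solution. Its field $G$ is jointly continuous in $(y,t)$, and radial test functions show that the law $\nu_t$ of $y$ satisfies $\partial_t\nu=\partial_y(G\nu)$ on $(0,\infty)^2$. By Lemma A.2, $\rho$ comes from a solution profile whose initial value is the quantile function of $\nu_0$. It therefore suffices to study profiles.

### 2.2. Existence

We use the monotone iteration of [2]. In mass coordinates it converges without any regularity estimate.

**Proposition 2.3.** *Every nondecreasing $Y_0:(0,1)\to[0,\infty)$ is the initial value of a solution profile.*

*Proof.* Set $Y^0(m,t)=Y_0(m)$ and $Y^{n+1}(m,t)=\Sigma_n^t(Y_0(m))$, where $\Sigma_n$ is the flow of $-G[Y^n(t)]$. Then $Y^1\le Y^0$. By (2.3), Lemma A.1 and induction, $Y^{n+1}\le Y^n$ for all $n$. The limit $Y$ is nondecreasing in $m$, and nonincreasing and $1$-Lipschitz in $t$.

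If $Y(m,t)>0$, then $Y^n(m,s)\ge Y(m,t)$ for all $s\le t$ and all $n$. Dominated convergence gives

$$Y(m,t)=Y_0(m)-\int_0^t\!\!\int_0^1\psi\Big(\frac{Y(m',s)}{Y(m,s)}\Big)\,dm'\,ds.\tag{2.4}$$

Thus $Y$ is a solution profile. $\square$

### 2.3. Two Riccati inequalities

For a solution profile $Y$, with associated measures $\rho(t)$, define

$$U(t)=\int_0^1\frac{dm}{Y(m,t)}=p\int\frac{d\rho(t)}{|x|^{p}}\in(0,\infty],\qquad T^*=\inf\{t\ge0:\rho(t)(\{0\})>0\}.$$

The mass at the origin is nondecreasing, so it is positive for all $t>T^*$.

**Lemma 2.4.** *We have $T^*<\infty$, $U(T^*)=\infty$, and*

$$\frac1{c_2(T^*-t)}\le U(t)\le\frac2{c_1(T^*-t)}\qquad\text{for }0\le t<T^*.\tag{2.5}$$

*In particular, $T^*=0$ if and only if $U(0)=\infty$.*

*Proof.* Write $Y=Y(m,t)$ and $Y'=Y(m',t)$. Suppose $\rho(t_1)(\{0\})=0$, so that $Y>0$ for all $m$ and all $t\le t_1$. Fix $m_0\in(0,1)$ and let $V=\int_{m_0}^1dm/Y$, which is finite. By (2.1) and symmetrization in $m$ and $m'$,

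$$\dot V\ge c_1\int_{m_0}^1\!\int_{m_0}^1\frac{dm\,dm'}{Y(Y+Y')}=\frac{c_1}2\int_{m_0}^1\!\int_{m_0}^1\frac{dm\,dm'}{YY'}=\frac{c_1}2V^2 .$$

Hence $1/V(t)\ge c_1(t_1-t)/2$. Letting $m_0\to0$ shows that $T^*<\infty$ and gives the upper bound in (2.5).

For $h>0$ let $U_h=\int_0^1dm/(Y+h)$. When $Y>0$,

$$\psi(Y'/Y)\le c_2\frac{Y}{Y+Y'}\le c_2\frac{Y+h}{Y'+h}.$$

Labels with $Y=0$ do not move, so $\dot U_h\le c_2U_h^2$. Integrating and letting $h\to0$ gives

$$\frac1{U(t)}\le\frac1{U(t_1)}+c_2(t_1-t)\qquad\text{for }t\le t_1.$$

For $t_1>T^*$ we have $U(t_1)=\infty$. Letting $t_1\downarrow T^*$ proves the remaining assertions. $\square$

### 2.4. Comparison principles

The first lemma compares a solution with a strict supersolution whose radii shrink uniformly slowly in relative terms.

**Lemma 2.5.** *Let $Y$ be a solution profile and let $\lambda>1$. Let $W\ge0$ be measurable on $(0,1)\times[0,T]$, and nonincreasing and Lipschitz in $t$. Assume:*

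*(a) for each $m$, $\ \partial_tW\ge-\lambda^{-1}G[W(t)](W)$ at almost every time at which $W>0$;*

*(b) for every $t_0<T$ and $\eta>0$ there is $h>0$ such that $W(m,t_0)\le(1+\eta)W(m,t_0+h)$ for all $m$.*

*If $Y\le W$ at $t=0$, then $Y\le W$ on $[0,T]$.*

*Proof.* The set of times at which $Y\le W$ for all $m$ is closed. It is therefore enough to extend the inequality a little beyond any such time $t_0<T$.

Take $\eta$ from (2.2) and $h$ from (b). For $t\in[t_0,t_0+h]$ and all $m'$,

$$Y(m',t)\le Y(m',t_0)\le W(m',t_0)\le(1+\eta)W(m',t).$$

Suppose $Y(m,t)>W(m,t)$ at such a time. Then $W(m,t)>0$, and

$$G[Y(t)](Y(m,t))\ge\int_0^1\psi\Big((1+\eta)\frac{W(m',t)}{W(m,t)}\Big)dm'\ge\lambda^{-1}G[W(t)](W(m,t)).$$

So $\partial_t(Y-W)\le0$ almost everywhere on the set where $Y>W$. Hence $(Y-W)_+$ remains zero on $[t_0,t_0+h]$. $\square$

**Proposition 2.6.** *If two solution profiles satisfy $Y\le Z$ at $t=0$, then $Y\le Z$ at all times.*

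*Proof.* Subscripts indicate the profile to which $U$, $T^*$ and $\Sigma$ refer.

*Step 1: before $Z$ concentrates.* Let $T<T_Z^*$ and $\lambda>1$. The function $W(m,t)=Z(m,t/\lambda)$ satisfies (a). By (2.1), $G[Z(t)](y)\le c_2\,y\,U_Z(t)$, and $U_Z$ is bounded on $[0,T]$ by Lemma 2.4. Thus $\partial_t\log W$ is bounded uniformly in $m$, which gives (b). Lemma 2.5 yields $Y(m,t)\le Z(m,t/\lambda)$ on $[0,T]$.

Letting $\lambda\to1$ and $T\to T_Z^*$, we obtain $Y\le Z$ on $[0,T_Z^*]$. Consequently $U_Y(T_Z^*)\ge U_Z(T_Z^*)=\infty$. After a shift of time, we may therefore assume that $U_Y(0)=\infty$.

*Step 2: after concentration.* Fix $\tau>0$ and $\lambda>1$. By Lemma 2.4, $Y$ has some mass $m_0>0$ at the origin at time $\tau/2$. From then on $G[Y(t)]\ge m_0$, since $\psi(0)=1$. With $y_0=m_0\tau/2$, it follows that

$$Y(m,0)\le y_0\ \Longrightarrow\ Y(m,\tau)=0.\tag{2.6}$$

Round $Z(m,0)$ down to the nearest element $\tilde Z_0(m)$ of the set $\{0\}\cup\{y_0\lambda^k:k\ge0\}$. Define

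$$\tilde Z(m,t)=\Sigma_Z^t(\tilde Z_0(m)),\qquad W(m,t)=\lambda\tilde Z(m,t/\lambda^2).$$

Since $\tilde Z\le Z$, (2.3) gives $\partial_t\tilde Z=-G[Z](\tilde Z)\ge-G[\tilde Z](\tilde Z)$ wherever $\tilde Z>0$. By the scaling in (2.3), $W$ satisfies (a).

At any fixed time $t$ we have $\Sigma_Z^t(y_0\lambda^k)\ge y_0\lambda^k-t$, which tends to infinity with $k$. So the positive values of $W(\cdot,t)$ are bounded away from zero. As $W$ is $1$-Lipschitz in time, it satisfies (b).

Finally, $Y(m,\tau)\le W(m,0)$ for all $m$. If $Z(m,0)<y_0$, this follows from (2.6). Otherwise $Y(m,\tau)\le Z(m,0)\le\lambda\tilde Z_0(m)$. Lemma 2.5 now gives

$$Y(m,t+\tau)\le\lambda Z(m,t/\lambda^2)\qquad\text{for all }t\ge0.$$

Let $\tau\to0$ and $\lambda\to1$. $\square$

### 2.5. Proof of Theorem 2.1

Existence is Proposition 2.3. The inequality in part 2 at $t=0$ says that the initial quantile functions are ordered. Hence part 2 follows from Proposition 2.6, and it implies uniqueness.

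For part 3, the initial quantile functions $Y^k(\cdot,0)$ converge almost everywhere to $Y(\cdot,0)$ and are bounded at each $m$. By Helly's theorem and the uniform Lipschitz bound in time, every subsequence of the profiles has a further subsequence converging at every $(m,t)$. The limit satisfies (2.4) wherever it is positive, by dominated convergence. It is thus a solution profile with datum $\rho_{init}$, and uniqueness identifies the corresponding measures with $\rho(t)$. $\square$

## 3. The time of mass concentration

Let $\rho$ be the solution of Theorem 2.1, and let $T^*$ be as in §2.3.

**Theorem 3.1.** *Put $I=\int|x|^{\alpha-2}d\rho_{init}\in(0,\infty]$. Then*

$$\frac1{p\,c_2\,I}\le T^*\le\frac2{p\,c_1\,I}.$$

*In particular, $\rho(t)(\{0\})>0$ for all $t>0$ if and only if $I=\infty$.*

*Suppose in addition that $\rho_{init}$ is a bounded, compactly supported, radially decreasing function. Then there are $c,N>0$, depending only on $d$ and $\alpha$, such that*

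$$\frac{c}{(T^*-t)^{d/p}}\le\|\rho(t)\|_{L^\infty}\le\|\rho_{init}\|_{L^\infty}\Big(\frac{T^*}{T^*-t}\Big)^{N}\qquad\text{for }t<T^*.$$

*Thus $T^*$ is the $L^\infty$ blowup time, and a Dirac mass is present at every later time.*

For example, a density comparable to $|x|^{2-d-\alpha}(-\log|x|)^{-\beta}$ near the origin concentrates instantly if and only if $\beta\le1$. Theorem 3.1 of [2] gives concentration for decreasing data with $\beta<1$.

*Proof.* The bounds on $T^*$ are Lemma 2.4 at $t=0$.

For decreasing data, $\rho$ coincides with the solution of [2] by uniqueness. It is shown in [2, §2] that this solution remains radially decreasing, and that along characteristics away from the origin its density satisfies

$$\rho(\sigma^t(x),t)=\rho_{init}(x)\exp\int_0^t(\Delta K*\rho(s))(\sigma^s(x))\,ds.$$

Both $\Delta K=(d-p)|x|^{-p}$ and $\rho(s)$ are radially decreasing. Their convolution is therefore largest at the origin, where it equals $(d-p)U(s)/p$. The upper bound follows from (2.5), with $N=2(d-p)/(pc_1)$.

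For the lower bound, split the integral defining $U$ at $|x|=\|\rho(t)\|_{L^\infty}^{-1/d}$. This gives $U(t)\le C\|\rho(t)\|_{L^\infty}^{p/d}$, and (2.5) applies again. $\square$

## 4. Nonuniqueness without radial symmetry

**Theorem 4.1.** *Let $d\ge1$ and $\alpha<1$. There is a probability measure $\rho_{init}=\sum_{i\ge0}m_i\delta_{x_i}$, supported on a line segment, from which there start a continuum of distinct global Lagrangian solutions.*

*At every $t>0$ each of these solutions consists of finitely many atoms, which stick together when they collide. Each satisfies $\int_0^T\!\int|v|\,d\rho(t)\,dt<\infty$ for all $T$, and hence solves (1.1) in the sense of distributions on all of $\mathbb R^d\times(0,\infty)$.*

By [5], the condition $\alpha<1$ cannot be relaxed. The theorem includes the Newtonian kernel in every dimension $d\ge2$.

Here is the idea. We place each particle near the point where the attraction of its much heavier predecessor balances the tidal force of the earlier ones. This balance is unstable, with growth rate $p^n$ for the $n$th particle. Particle $n$ eventually falls onto particle $n-1$. A small change in the time of that collision displaces the merged pair slightly, and the next instability amplifies the displacement. Since $p>1$, the times needed for these amplifications are summable. A perturbation can therefore enter from $n=\infty$ at time zero.

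### 4.1. The particle system in Jacobi coordinates

In this section $p>1$, and $K$ denotes a primitive of $r^{1-p}$ on $(0,\infty)$. The parameter $\epsilon>0$ is sufficiently small in terms of $p$. Constants $C$, $c$ and those implicit in $O(\cdot)$ depend only on $p$.

For atoms on a line, substitute $x_i=e^{-\tau}z_i$ and $t=(1-e^{-p\tau})/p$. The equations of motion become

$$\dot z_i=z_i-\sum_{k:\,z_k\ne z_i}m_k\operatorname{sgn}(z_i-z_k)\,|z_i-z_k|^{1-p}.\tag{4.1}$$

Choose lengths and masses by

$$\ell_1=1,\qquad\ell_{j+1}=\epsilon^j\ell_j,\qquad M_j=p^j\ell_{j+1}^p,\qquad m_j=M_j-M_{j+1}.$$

Then $M_j=\sum_{i\ge j}m_i$, $M_0=1$, and $\nu_j:=M_j/M_{j-1}=p\epsilon^{pj}\le\epsilon^j$.

We give configurations $z=(z_i)_{i\ge0}$ the inner product $\sum_i m_iz_iz_i'$. Let $H_n$ be the space of configurations with center of mass zero and $z_i=z_n$ for all $i\ge n$. It has the orthogonal basis $e_1,\dots,e_n$, where

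$$(e_j)_i=\begin{cases}0,&i<j-1,\\-\nu_j,&i=j-1,\\1-\nu_j,&i\ge j,\end{cases}\qquad\quad\mu_j:=\|e_j\|^2=(1-\nu_j)M_j .$$

Put $\hat e_j=e_j/\|e_j\|$ and $\omega_j=\mu_j\ell_j^2$. Then

$$\epsilon^{(p+2)j}\le\omega_j/\omega_{j-1}\le\epsilon^{2j-1}\qquad(j\ge2).\tag{4.2}$$

We use the coordinates $u_j$ defined by

$$z=\sum_j\ell_ju_je_j=\sum_j\sqrt{\omega_j}\,u_j\hat e_j,$$

and write $\partial_j=\partial/\partial u_j$. Thus $\ell_ju_j$ is the distance from particle $j-1$ to the center of mass of all later particles.

Let $\Omega_n\subset H_n$ be the set where $\frac12\le u_j\le2$ for $j<n$ and $0\le u_n\le2$. In $\Omega_n$,

$$z_i-z_k=\ell_{k+1}u_{k+1}(1+O(\epsilon))\qquad\text{for }k<n,\ i>k.\tag{4.3}$$

So the only possible collision is $u_n=0$, which places $z$ in $H_{n-1}$. Before it occurs, (4.1) reads

$$\dot z=z-\nabla E_n(z),\qquad E_n(z)=\sum_{k<n}\sum_{i>k}m_km_iK(z_i-z_k).$$

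Write $z=\zeta+\ell_nu_ne_n$ with $\zeta\in H_{n-1}$. Passing from $\zeta$ to $z$ splits the last atom into two without moving its center of mass. By Taylor's formula there is a probability measure $\pi_n$ on $[-\nu_n,1-\nu_n]$ such that

$$(1-\nu_n)K(a-\nu_n\xi)+\nu_nK(a+(1-\nu_n)\xi)-K(a)=\tfrac12\nu_n(1-\nu_n)\,\xi^2\!\int K''(a+r\xi)\,d\pi_n(r).$$

Since $K''(r)=-(p-1)r^{-p}$, we obtain the exact identity

$$E_n(z)=E_{n-1}(\zeta)+\mu_nM_{n-1}K(\ell_nu_n)-\tfrac12\omega_nu_n^2S_n,\tag{4.4}$$

where

$$S_n=(p-1)\sum_{l=1}^{n-1}(1-\nu_l)p^{l-1}\int\Big(u_l+\sum_{j=l+1}^{n-1}(1-\nu_j)\frac{\ell_j}{\ell_l}u_j+r\frac{\ell_n}{\ell_l}u_n\Big)^{-p}d\pi_n(r).$$

In the $l$th term, the coefficients of the variables other than $u_l$ have total size $O(\epsilon^l)$. Also $\sum_lp^l\epsilon^l=O(\epsilon)$. Therefore

$$S_n=(p-1)\sum_{l<n}p^{l-1}u_l^{-p}+R_n,\tag{4.5}$$

where $R_n$ and each of its partial derivatives of order at most two are $O(\epsilon)$ on $\Omega_n$, uniformly in $n$.

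Iterating (4.4), we find that the equations of motion in $\Omega_n$ are

$$\dot u_j=\Gamma_ju_j-p^{j-1}u_j^{1-p}+\sum_{i=j+1}^n\frac{\omega_i}{2\omega_j}u_i^2\,\partial_jS_i,\qquad\Gamma_j=1+S_j+\tfrac12u_j\partial_jS_j.\tag{4.6}$$

By (4.2) and (4.5), the sum over $i$ is $O(p^j\epsilon^{2j})=O(\epsilon)$. It is absent when $j=n$, and $u_j\ge\frac12$ when $j<n$. In the variables $q_j=u_j^p$ we therefore have

$$\dot q_j=p^j(\gamma_jq_j-1),\qquad\gamma_j=p^{1-j}\Big(1+(p-1)\sum_{l<j}p^{l-1}q_l^{-1}\Big)+O(\epsilon p^{-j}),\tag{4.7}$$

with $\gamma_n=p^{1-n}\Gamma_n$. The main term of $\gamma_j$ is a convex combination of $1$ and the numbers $q_l^{-1}$, $l<j$.

We also need the linearization.

**Lemma 4.2.** *Let $\zeta\in H_{n-1}$ have $u_j=1+O(\epsilon)$ for all $j<n$. Then, in operator norm on $H_{n-1}$,*

$$p^{-n}\big(\mathrm{Id}-\nabla^2E_{n-1}(\zeta)\big)=D+O(\epsilon),\qquad\text{where }D\hat e_j=p^{j-n}\hat e_j .$$

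*Proof.* Let $h=\sum_{j<n}\beta_j\hat e_j$. For $k\le n-2$, the vector $\sum_{j\ge k+2}\beta_j\hat e_j$ is supported on the labels $i>k$ and has mean zero. Hence

$$\sum_{i>k}m_i(h_i-h_k)^2=\frac{\beta_{k+1}^2}{1-\nu_{k+1}}+\sum_{j\ge k+2}\beta_j^2 .$$

By (4.3), $m_k(\zeta_i-\zeta_k)^{-p}=p^k(1+O(\epsilon))$ for $i>k$. Consequently

$$-\langle\nabla^2E_{n-1}h,h\rangle=(1+O(\epsilon))(p-1)\sum_{k\le n-2}p^k\sum_{j>k}\beta_j^2=(1+O(\epsilon))\sum_{j<n}(p^j-1)\beta_j^2 .$$

The operator is symmetric, so the lemma follows. $\square$

### 4.2. A reference solution

Set

$$c_0=\frac{p-1}{2p},\qquad T_n=\frac{16(p+2)}{c_0}\,n\log\frac1\epsilon,\qquad\tau_n=\sum_{k>n}p^{-k}(T_k+1).$$

The times $\tau_n$ are finite and decrease to zero. For $n\ge2$, *stage $n$* is the interval $[\tau_n,\tau_{n-1}]$. It contains the time $\bar\tau_n=\tau_n+p^{-n}T_n$ in its interior.

**Proposition 4.3.** *There is a solution $z^0$ of (4.1) on $(0,\tau_1]$ that lies in $\Omega_n$ during stage $n$ and has its only collision of that stage at $\bar\tau_n$. It satisfies $u_j^0\le1+C\epsilon$ at all times, and $|u^0_j-1|\le C\epsilon$ on $(0,\tau_j]$.*

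*Proof.* We construct the solution backward in time. On $[\bar\tau_2,\tau_1]$ take the equilibrium $z^0=e_1$. At each $\bar\tau_n$, continue backward in $H_n$, starting from $q_n=0$. Peano's theorem applies, because the vector field is continuous in the variables $(u_1,\dots,u_{n-1},q_n)$. Since $\dot q_n=-p^n$ at $\bar\tau_n$, the last atom does split.

It remains to prove the stated bounds for as long as the solution stays in the sets $\Omega_n$. They then prevent it from leaving these sets. We show by induction on $j$ that $|\log q_j|\le\eta_j$ for $\tau\le\tau_j$, where $\eta_j$ is increasing and $O(\epsilon)$.

For $j=1$ we have $\gamma_1=1+O(\epsilon)$, and (4.7) gives the claim with $\eta_1=C\epsilon$.

Let $j\ge2$. For $\tau\le\bar\tau_j$, the inductive hypothesis and (4.7) give $|\log\gamma_j|\le\eta':=\eta_{j-1}+C\epsilon p^{-j}$. Moreover,

$$q_j(\tau)=\int_\tau^{\bar\tau_j}p^j\exp\Big(-p^j\!\int_\tau^{\tau'}\gamma_j\Big)\,d\tau'.$$

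Thus $0<q_j\le e^{\eta'}$ for $\tau<\bar\tau_j$, and $q_j\ge e^{-\eta'}(1-e^{-T_j})$ for $\tau\le\tau_j$. We may take $\eta_j=\eta'+2e^{-T_j}$. The increments $\eta_j-\eta_{j-1}$ sum to $O(\epsilon)$. $\square$

### 4.3. Amplification across one collision

For $z\in H_n$ define the amplitude $A_n(z)=|u_n-u_n^0(\tau_n)|$. Let $\mathcal C_n$ be the cone of those $z\in H_n$ for which the projection of $z-z^0(\tau_n)$ onto $H_{n-1}$ has norm at most $\sqrt{\omega_n}\,A_n(z)$. Put

$$a_n=e^{-5T_n/4},\qquad\mathcal K_n=\{z\in\mathcal C_n:A_n(z)\le a_n\}.$$

The set $\mathcal K_n$ is compact.

**Proposition 4.4.** *Let $n\ge2$ and $z\in\mathcal K_n$. The solution starting from $z$ at time $\tau_n$ stays in $\Omega_n$ during stage $n$, has exactly one collision, and satisfies*

$$|u_j-u_j^0|\le\epsilon^{n-j}\qquad(j<n).\tag{4.8}$$

*Its state $\Phi_n(z)$ at time $\tau_{n-1}$ depends continuously on $z$, and*

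$$\Phi_n(z)\in\mathcal C_{n-1},\qquad A_{n-1}(\Phi_n(z))\ge e^{3T_n/4}A_n(z).$$

*Proof.* Write $T=T_n$, $a=A_n(z)$, $u=u_n$, $q=q_n$, $\gamma=\gamma_n$, $\hat e=\hat e_{n-1}$ and $\kappa^2=\omega_n/\omega_{n-1}$. By (4.2) and the choice of $T$,

$$\kappa\le\epsilon^{3/2},\qquad\kappa^2\ge e^{-T/32},\qquad e^{-c_0T}\le\epsilon\kappa.\tag{4.9}$$

We use the local time $\theta=p^n(\tau-\tau_n)\in[0,T+1]$ and denote $d/d\theta$ by a prime. The reference collision occurs at $\theta=T$.

*Step 1: equations for the difference.* By (4.4) and (4.7),

$$q'=\gamma q-1\quad\text{while }q>0,\qquad\zeta'=p^{-n}\big(\zeta-\nabla E_{n-1}(\zeta)\big)+\kappa^2\sqrt{\omega_{n-1}}\,u^2\,b,\tag{4.10}$$

where

$$b=\tfrac12p^{-n}\sum_{j<n}\sqrt{\omega_{n-1}/\omega_j}\;\partial_jS_n\,\hat e_j .$$

The equation for $\zeta$ remains valid after the collision, with $u=0$.

If $a=0$, the solution is the reference solution, so assume $a>0$. Label the two solutions by $\pm$ so that $q^+>q^-$ at $\theta=0$, and set

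$$y=q^+-q^-,\qquad g=(u^+)^2-(u^-)^2,\qquad w=\frac{\zeta^+-\zeta^-}{\sqrt{\omega_{n-1}}}.$$

Initially $a\le y\le Ca$ and $\|w\|\le\kappa a$. By (4.2),

$$|u_j^+-u_j^-|\le\epsilon^{n-1-j}\|w\|\qquad(j<n).\tag{4.11}$$

As long as $\|w\|\le\epsilon$ and $0\le y\le\epsilon$, both solutions lie in $\Omega_n$ and have $u_j=1+O(\epsilon)$ for $j<n$. Then (4.2), (4.5) and (4.11) give

$$\gamma^\pm=1+O(\epsilon),\qquad b^\pm=-c_0\hat e+O(\epsilon),$$

$$|\gamma^+-\gamma^-|+\|b^+-b^-\|\le C\|w\|+C\epsilon(u^+-u^-).$$

We also have $q^-(u^+-u^-)\le Cy$ and $(u^-)^2(u^+-u^-)\le Cg$. Subtracting the equations (4.10) and using Lemma 4.2, we obtain

$$y'=y+O(\epsilon y+\|w\|)\qquad\text{while }q^->0,\tag{4.12}$$

$$w'=Dw-c_0\kappa^2g\,\hat e+O(\epsilon\|w\|+\epsilon\kappa^2g).\tag{4.13}$$

Note that $D\hat e=\hat e/p$ and $\|D\|=1/p=1-2c_0$.

*Step 2: up to the first collision.* Let $[0,\theta_*)$ be the maximal interval on which $q^->0$, $y<\epsilon$ and $\|w\|<\epsilon y$. It is nonempty, and $\theta_*\le T$. On it $y'=(1+O(\epsilon))y$, and hence

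$$y\le Ca\,e^{(1+C\epsilon)T}\le Ce^{-T/8}\le\epsilon/2 .$$

With $\beta=\max(0,1-2/p)<1$ we have $g\le Cy\,(1+(q^-)^{-\beta})$. Since $q'\le-\frac14$ whenever $0<q\le\frac12$, the singular factor is integrable in time. For every subinterval $J$ of length at most one we get

$$\int_Jg\,d\theta\le C\sup_Jy.\tag{4.14}$$

Gronwall's inequality applied to (4.13) gives

$$\|w(\theta)\|\le e^{(1/p+C\epsilon)\theta}\kappa\,y(0)+C\kappa^2\int_0^\theta e^{(1/p+C\epsilon)(\theta-s)}g(s)\,ds .$$

Now use (4.14) and $y(s)\le e^{-(1-C\epsilon)(\theta-s)}y(\theta)$. The result is

$$\|w(\theta)\|\le C\big(\kappa e^{-c_0\theta}+\kappa^2\big)\,y(\theta).\tag{4.15}$$

The right side is at most $\epsilon y/2$. So the interval can end only because $q^-(\theta_*)=0$. Put $y_*=y(\theta_*)$.

*Step 3: the second collision.* At time $\theta_*$ we have $q^+=y_*\le\epsilon/2$. From then on $(q^+)'\le-\frac12$ until $q^+$ vanishes, which takes time at most $2y_*$. One of the two collisions occurs at $T$, so $|\theta_*-T|\le\epsilon$, and both occur before $T+1$. Also $\int_{\theta_*}^{T+1}g\,d\theta\le Cy_*$.

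By (4.13), $\|w\|\le C(\kappa e^{-c_0T}+\kappa^2)y_*$ on $[\theta_*,T+1]$. In particular $\|w\|$ stays below $\epsilon$, which justifies the estimates of this step. Together with (4.11) and Step 2, this proves (4.8).

Now redefine $y(\theta)=y_*$ for $\theta\ge\theta_*$. Then (4.14) and (4.15) hold on all of $[0,T+1]$, and

$$e^{(T-\theta)/p}\,y(\theta)\le Cy_*\,e^{-\frac32c_0(T-\theta)}.\tag{4.16}$$

*Step 4: the final state.* Apply Duhamel's formula with the operator $D$ to (4.13). By (4.14)–(4.16), the initial term is $O(\kappa e^{-c_0T}y_*)$, and the error terms contribute $O(\epsilon(\kappa e^{-c_0T}+\kappa^2)y_*)$. With (4.9) this gives

$$w(T+1)=-c_0\kappa^2Q\,\hat e+O(\epsilon\kappa^2y_*),\qquad Q=\int_0^{T+1}e^{(T+1-\theta)/p}g\,d\theta .$$

The function $g$ is nonnegative. On $[\theta_*-2,\theta_*-1]$, integrating $q'=\gamma q-1$ backward from $\theta_*$ shows that $q^-\ge\frac12$. On that interval, therefore, $g\ge cy\ge cy_*$. Hence $Q\ge cy_*$.

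It follows that the component of $w(T+1)$ along $\hat e$ dominates the rest of that vector, which means that $\Phi_n(z)\in\mathcal C_{n-1}$. Moreover, by (4.9),

$$A_{n-1}(\Phi_n(z))=|\langle w(T+1),\hat e\rangle|\ge c\kappa^2y_*\ge c\,e^{-T/32}e^{(1-C\epsilon)T}a\ge e^{3T/4}a .$$

*Step 5: continuity.* Throughout the stage, $(\zeta,q)$ satisfies the integrated form of (4.10), with

$$q(\theta)=\Big(q(0)+\int_0^\theta(\gamma q-1)\Big)_+ .$$

The integrands are bounded and continuous in $(\zeta,q)$. The solution of these integral equations is unique, because the system is smooth before and after the collision. Continuity of $\Phi_n$ follows from the Arzelà–Ascoli theorem. $\square$

### 4.4. Proof of Theorem 4.1

Call a continuous path in $\mathcal K_n$ *full* if it starts at $z^0(\tau_n)$ and ends at a point of amplitude $a_n$. Every $\mathcal K_N$ contains a full path, namely a segment in the direction $e_N$.

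By Proposition 4.4, $\Phi_n$ maps a full path to a path in $\mathcal C_{n-1}$ that starts at $z^0(\tau_{n-1})$. Since $T_n\le2T_{n-1}$, the image ends at amplitude at least

$$e^{-T_n/2}\ge e^{-T_{n-1}}>a_{n-1}.$$

An initial piece of the image is therefore a full path in $\mathcal K_{n-1}$.

Fix $a\in[0,a_1]$. By the preceding observation, for every $N$ there are points $z^{N,n}\in\mathcal K_n$, $1\le n\le N$, such that

$$\Phi_n(z^{N,n})=z^{N,n-1},\qquad A_1(z^{N,1})=a .$$

The sets $\mathcal K_n$ are compact and the maps $\Phi_n$ are continuous. A diagonal argument thus produces an infinite sequence of points with the same properties. Joining the corresponding stages gives a solution $z^a$ of (4.1) on $(0,\tau_1]$ that satisfies (4.8) in every stage.

On $(0,\tau_j]$ the right side of (4.6) is $O(p^j)$, so each $u_j^a$ has a limit as $\tau\to0$. Letting $n\to\infty$ in (4.8) shows that this limit does not depend on $a$. The position $z_i$ depends only on $u_1,\dots,u_{i+1}$. Hence all the solutions $z^a$ have the same initial positions $x_i$. By (4.3), these positions are distinct and form a bounded set.

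Before the collision in stage $j$ we have $|\dot u_j|\le Cp^j(1+u_j^{1-p})$, and afterward $\dot u_j=0$. The singularity $u_j^{1-p}=q_j^{-(p-1)/p}$ is integrable in time, as in Step 2 above. Therefore

$$\int_0^{\tau_1}\sup_i|\dot z^a_i|\,d\tau\le C(1+\tau_1)\sum_jp^j\ell_j<\infty .$$

So every trajectory is absolutely continuous up to time zero, and the total motion is integrable.

At time $\tau_1$ two atoms remain. In the original variables they collide in finite time and then stay at the origin. Placing the line in $\mathbb R^d$, we obtain global Lagrangian solutions with the common datum $\sum_im_i\delta_{x_i}$ and with $\int_0^T\!\int|v|\,d\rho\,dt<\infty$. The distributional form of (1.1) follows by the chain rule.

Finally, $|u_1^a(\tau_1)-1|=a$. The distance between the two remaining atoms therefore determines $a$, and the solutions are pairwise distinct. $\square$

## 5. Conclusions

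For $2-d<\alpha<2$, the radial Cauchy problem is globally well posed for all probability measures. The single quantity $\int|x|^{\alpha-2}d\rho$ determines, up to constant factors, the time remaining before a Dirac mass forms. Without symmetry, uniqueness holds for $1\le\alpha<2$ by [5] and fails for every $\alpha<1$. It fails even among solutions that are finite sticky particle systems at all positive times.

We have not addressed existence for arbitrary nonsymmetric measures when $\alpha<1$. The datum in Theorem 4.1 is atomic, and we do not know whether a smooth nonsymmetric solution can have several continuations after blowup. Nor do we know whether a radial datum can have a solution that is not radial.

## Appendix. Scalar flows with monotone velocity

Let $G:(0,\infty)\times[0,\infty)\to[0,1]$ be continuous, and nondecreasing in its first variable.

**Lemma A.1.** *For each $y_0\ge0$ there is a unique continuous curve $t\mapsto\Sigma^t(y_0)$ that starts at $y_0$, solves $\dot y=-G(y,t)$ while positive, and stays at zero after reaching it. It is nondecreasing in $y_0$, nonincreasing in $t$, and $1$-Lipschitz in each variable. If $G_1\ge G_2$, then $\Sigma_1\le\Sigma_2$.*

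*Proof.* Existence follows from Peano's theorem. Let $y_1$ and $y_2$ be such curves for fields $G_1\ge G_2$. Whenever $y_1>y_2>0$,

$$\dot y_1=-G_1(y_1,t)\le-G_2(y_2,t)=\dot y_2 .$$

The inequality $\dot y_1\le\dot y_2$ also holds almost everywhere on the set where $y_1>y_2=0$. So $(y_1-y_2)_+$ is nonincreasing. This gives uniqueness, the comparison, and the dependence on $y_0$. The dependence on $t$ follows from $0\le G\le1$. $\square$

Versions of the next lemma appear in [3, §4] and [9, §4]. We include a proof for completeness.

**Lemma A.2.** *Let $\nu_t$ be a narrowly continuous curve of probability measures on $[0,\infty)$ that satisfies $\partial_t\nu=\partial_y(G\nu)$ in the sense of distributions on $(0,\infty)^2$. Then $\nu_t=\Sigma^t\#\nu_0$.*

*Proof.* Since $G$ is bounded, a cutoff at infinity shows that

$$\frac d{dt}\int f\,d\nu_t=\int(\partial_tf-G\,\partial_yf)\,d\nu_t$$

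for every bounded $C^1$ function $f$ that has bounded derivatives and vanishes near $y=0$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Taking $f=\chi((y-\eta)/h)$ and letting $h\to0$ shows that $\nu_t((\eta,\infty))$ is nonincreasing in $t$ for each $\eta>0$.

Let $Y_0$ be the quantile function of $\nu_0$. Fix $m\in(0,1)$ and put $\gamma(t)=\Sigma^t(Y_0(m))$. We claim that

$$\nu_t\big((\gamma(t),\infty)\big)\le1-m\le\nu_t\big([\gamma(t),\infty)\big).\tag{A.1}$$

This holds at $t=0$. While $\gamma>0$, take $f=\chi((y-\gamma(t))/h)$. Then

$$\partial_tf-G\,\partial_yf=h^{-1}\chi'\cdot\big(G(\gamma,t)-G(y,t)\big)\le0 .$$

For $f=\chi(1+(y-\gamma(t))/h)$ with $h$ small, the sign is reversed. Letting $h\to0$ gives both inequalities in (A.1).

If $\gamma(t)=0$, the second inequality is trivial. For the first, given $\eta>0$, choose $s\le t$ with $\gamma(s)<\eta$ such that either $s=0$ or $\gamma(s)>0$. Then

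$$\nu_t((\eta,\infty))\le\nu_s((\eta,\infty))\le1-m,$$

and we let $\eta\to0$.

By (A.1), $\Sigma^t(Y_0(m))$ is an $m$-quantile of $\nu_t$ for every $m$. It therefore agrees with the quantile function of $\nu_t$ outside a countable set, which proves the lemma. $\square$
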